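# Sharp Limits for Chatter in Turning with Nonsmooth Friction, Time Delay, and Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

The turning model of Jaganathan, Pakrashi and Rounak combines regenerative delay, discontinuous Stribeck friction and Ornstein–Uhlenbeck (OU) noise. Its multi-stable region, stochastic bifurcations and basin stability have so far been estimated by simulation. Here the model is treated rigorously in the limit of light damping. A depth of cut is given in closed form below which steady cutting attracts every solution, for every delay. This limit is sharp: between it and the linear limit, sustained chatter exists on every stability lobe. With noise, the same limit holds almost surely. When a revolution is short compared with the damping time, the exact exponential order of the time to chatter is found, together with the exact P-bifurcation point. That point lies strictly below the linear limit and does not depend on the strength of the fluctuations. Explicit safe bounds on the initial tool amplitude and the workpiece roughness are also obtained.

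## 1 Introduction

A stability lobe diagram shows when small tool vibrations decay. It does not describe large disturbances, and steady cutting can coexist with chatter below the lobes. Noise then raises two further questions: how long steady cutting survives, and which state prevails over long times.

Subcritical loss of stability in turning was established by Kalmár-Nagy *et al.* [4]. Dombovari *et al.* [5] estimated the bistable region, and Molnár *et al.* [6] derived closed-form estimates by averaging. These works treat forces that depend on chip thickness and follow particular periodic orbits. For friction oscillators without delay, analytical results on bistability were given by Hetzler *et al.* [7] and Papangelo *et al.* [8]. Yan *et al.* [2, 3] combined regenerative and frictional effects and estimated the unsafe zone numerically. Szaksz *et al.* [9] gave an algorithm for estimating the robustness of steady cutting.

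Noise amplification in machining was studied by Buckwar *et al.* [10], and stochastic averaging for delay equations near an instability by Lingala and Namachchivaya [11]. Large deviations are known for smooth delay equations with a zero root and bounded noise [12], and exit time asymptotics for delay equations with small white noise [13]. Jaganathan *et al.* [1] added OU noise to the model of [2]. Their simulations showed erosion of the stable region, stochastic bifurcations, and an absence of chatter for small initial tool vibrations.

To the author's knowledge, none of these works proves that chatter is impossible from all initial states of this model, or determines its stochastic transition exactly. Both are done here for light damping. The proofs use three established ideas: averaging with the delay retained [14], Razumikhin's comparison with the past maximum [15], and the Freidlin–Wentzell quasipotential [16]. Because the friction is discontinuous, the noise is unbounded and the delay may be arbitrarily long, the required estimates are proved directly.

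Section 2 sets up the model. Section 3 gives the global stability limit, and Section 4 treats noise and the P-bifurcation. Section 5 concerns basin stability, and Section 6 states the conclusions and limitations. The proofs are in the appendices.

## 2 Mathematical Model

### 2.1 The Deterministic Model

With zero rake angle, as in the computations of [1], the nondimensional tool displacement obeys

$$
\ddot y+\xi\dot y+y=W\big[f(\dot y)\,(1-y+y(t-\tau))-\kappa\dot y\big],\qquad
f(v)=\operatorname{sign}(V-v)\big(\mu_d+\Delta e^{-\nu|V-v|}\big). \tag{1}
$$

Here $\xi$ is the structural damping, $W$ the depth of cut, $\tau$ the period of revolution and $\Delta=\mu_s-\mu_d$. In the notation of [1], the process damping is $\kappa=c_y/n$ and the chip velocity is $V=n/(v_s\nu)$. Write $z=\nu V$. It is assumed throughout that

$$
0<\mu_d<\mu_s\le3\mu_d,\qquad 0\le\kappa<\mu_d,\qquad V\ge1 .
$$

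The data of [1] satisfy these conditions above about 930 RPM. At a fixed cutting speed, $V$ and $\kappa$ are fixed while $\tau$ varies with the workpiece diameter. The delay is therefore treated as a free parameter.

### 2.2 The Stochastic Model

In [1], $W$ is multiplied by $1+\eta\lambda_{OU}$, where $\lambda_{OU}$ is a stationary OU process with mean $\mu_{OU}$, rate $\theta$ and volatility $\sigma$. Put

$$
\varepsilon=\xi,\qquad p=\frac{W(1+\eta\mu_{OU})}{\xi}>0,\qquad \varsigma=\frac{\eta\sigma}{1+\eta\mu_{OU}},\qquad x=y-\varepsilon pf(0),\qquad v=\dot x .
$$

The model becomes

$$
\ddot x+x=\varepsilon F,\qquad F=-v+p(1+\lambda)\big[\mu\,(1-x+x(t-\tau))-\kappa v\big]-pf(0), \tag{2}
$$

where $\lambda$ is the centred stationary solution of $d\lambda=-\theta\lambda\,dt+\varsigma\,dB$. The deterministic case is $\varsigma=0$. The initial data are $x(0)$, $v(0)$ and a bounded measurable surface $x|_{[-\tau,0)}$.

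The friction coefficient $\mu(t)$ may be any measurable function such that $|\mu|\le\mu_s$, and $\mu=f(v)$ whenever $|v-V|>\varepsilon$. This includes all Filippov solutions, which need not be unique. It also includes Lipschitz smoothings of the jump, for which a unique adapted solution exists.

The complex envelope $a$ and the amplitude $r$ are defined by

$$
v+ix=ae^{it},\qquad r=|a|,\qquad\text{so that}\qquad \dot a=\varepsilon Fe^{-it}. \tag{3}
$$

All limits are taken as $\varepsilon\to0$, with $p$, $\varsigma$, $\theta$, $\kappa$ and $f$ fixed. The constants $C,c>0$ do not depend on $\varepsilon$ or $\tau$, except through the limit $T$ in Theorems 1(b) and 2(b).

## 3 Deterministic Analysis

### 3.1 Averaging and Linear Stability

Let $\langle\cdot\rangle$ denote the mean over $u\in[0,2\pi]$, and define

$$
P(r)=\langle f(r\cos u)\cos u\rangle,\quad Q(r)=\langle f(r\cos u)\cos^2u\rangle,\quad Q_\perp(r)=\langle f(r\cos u)\sin^2u\rangle .
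$$

Write $a=re^{i\varphi}$ and $a^\tau:=e^{-i\tau}a(t-\tau)=\tilde re^{i(\varphi+\psi)}$. With $a$ and $a^\tau$ frozen and $\lambda=0$, the mean of $Fe^{-it}$ over a period is

$$
\mathcal F(a,a^\tau)=e^{i\varphi}\big[-m(r)r+pQ(r)\tilde r\sin\psi+ipQ_\perp(r)(r-\tilde r\cos\psi)\big], \tag{4}
$$

where $m(r)=(1+p\kappa)/2-pP(r)/r$. When $\varepsilon\tau$ is small, $\tilde r\approx r$ and $\psi\approx-\tau$. With $q=-\sin\tau$, the radial drift in the slow time $s=\varepsilon t$ is then

$$
b(r)=\frac{pr}{2}\big(G_q(r)-\Gamma\big),\qquad G_q(r)=\frac{2P(r)}r+2qQ(r),\qquad \Gamma=\kappa+\frac1p . \tag{5}
$$

Near $a=0$, Eq. (4) is linear, with instantaneous damping $m(0)$ and a delayed coefficient of modulus $pf(0)/2$. The lower envelope of the linear lobes is therefore, to leading order,

$$
p_L=\frac1{G_1(0)-\kappa}=\frac1{\mu_d+\Delta(1+\nu)e^{-z}-\kappa}. \tag{6}
$$

### 3.2 Nonlinear Bifurcation Analysis

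Let $I_1$ be the modified Bessel function of order one.

**Lemma 1.** *Let $0<q\le1$.*

1. *On $[0,V]$, the function $G_q(r)=q\mu_d+2\Delta e^{-z}[I_1(\nu r)/r+qI_1'(\nu r)]$ is strictly increasing.*
2. *For all $r$, $G_q(r)\le G_q(V)$ and $2P(r)/r+2|Q(r)|\le G_1(V)$. Also $G_q(r)\to0$ as $r\to\infty$.*
3. *If $G_q(0)<\Gamma<G_q(V)$, then $b$ has exactly two positive zeros, $r_u<V<r_s$, and $b'(r_s)<0$.*
4. *$Q_\perp>0$ everywhere. If $q=1$ in part 3, then $Q(r_s)>0$.*

The most dangerous motion is thus the one whose peak velocity equals the chip velocity. Define

$$
\boxed{\,p_G=\frac1{G_1(V)-\kappa}=\frac1{\mu_d+2\Delta e^{-z}\big[I_1(z)/V+I_1'(z)\big]-\kappa}\,} \tag{7}
$$

By Lemma 1, $p_G<p_L$.

**Theorem 1 (global stability limit).** *Let $\varsigma=0$.*

*(a) If $p<p_G$, there is $\varepsilon_0>0$ such that steady cutting is globally exponentially stable for all $\varepsilon<\varepsilon_0$ and all $\tau>0$.*

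*(b) Let $p_G<p<p_L$. Take $r_s$ with $q=1$, put $\omega=pQ_\perp(r_s)$, and fix $T\ge0$. Choose delays with $\varepsilon\tau\to T$ and $e^{-i\tau}\to ie^{i\omega T}$. For each $\rho>0$ and all small $\varepsilon$, every solution with*

$$x(t)=r_s\sin((1+\varepsilon\omega)t)\ \text{ on }[-\tau,0],\qquad v(0)=r_s$$

*satisfies $|r(t)-r_s|<\rho$ for all $t\ge0$.*

The phase condition in (b) can always be met by changing $\tau$ by less than $2\pi$, so it holds on every lobe. Hence $p_G$ cannot be replaced by a larger number in (a). Since $r_s>V$, the relative chip velocity reaches zero in every cycle of the motion in (b).

At high cutting speed, the Stribeck term in (6) is exponentially small in $z$. The corresponding term in (7) is asymptotic to $2\Delta/\sqrt{2\pi z}$. Static friction therefore governs global stability even where it has almost no effect on the lobes.

For the data of [1] at the cutting speed corresponding to 3600 RPM, $z\approx10.15$, $V\approx3.88$ and $\kappa\approx0.0523$. The formulas give $p_G\approx3.73$ and $p_L\approx5.63$. To leading order, these correspond to depths of 0.31 mm and 0.46 mm, so the global limit is a third lower than the linear one.

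## 4 Stochastic Analysis

### 4.1 The Global Limit under Noise

Gaussian noise is unbounded, so the appropriate measure of safety is the fraction of time spent at large amplitude.

**Theorem 2.** *Let $\varsigma>0$ and $\rho>0$.*

*(a) If $p<p_G$, there are $\varepsilon_0,c>0$ with the following property. For $\varepsilon<\varepsilon_0$ and $\tau\le e^{c/\varepsilon}$, almost surely every solution satisfies*

$$
\limsup_{t\to\infty}\frac1t\operatorname{meas}\{t'\le t:\ r(t')>\rho\}\le e^{-c/\varepsilon}.
$$

*(b) In the setting of Theorem 1(b), for small $\varepsilon$, the bound $|r-r_s|<\rho$ holds up to time $e^{c/\varepsilon}$ with probability at least $1-e^{-c/\varepsilon}$.*

The noise thus moves the global limit only through its mean, to $W=\xi p_G/(1+\eta\mu_{OU})$.

The same factor offers an explanation for the growth of the offsets reported in [1]. If the amplifications 1, 5 and 10 used there multiply $\eta$, it lowers a limit near 0.55 mm by about 8, 38 and 72 µm. The increments, 30 and 33 µm, are close to the increments of about 31 µm between the reported offsets of 21.6, 52.3 and 83.3 µm.

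### 4.2 Time to Chatter and P-bifurcation

In this subsection $\varepsilon\tau\to0$, and $\tau$ modulo $2\pi$ is fixed with $q=-\sin\tau>0$ and $G_q(0)>\kappa$. The bistable range is

$$
p_G(q):=\frac1{G_q(V)-\kappa}<p<\frac1{G_q(0)-\kappa}=:p_L(q). \tag{8}
$$

The noise acts on the amplitude through the periodic function

$$
g_r(u)=\cos u\,\big[f(r\cos u)\big(1-r\sin u+r\sin(u-\tau)\big)-\kappa r\cos u\big].
$$

Define

$$
D(r)=\sum_{k\in\mathbb Z}\frac{|\langle g_re^{-iku}\rangle|^2}{\theta^2+k^2},\qquad
U(r)=\frac1{p\varsigma^2}\int_0^r\frac{w\,(\Gamma-G_q(w))}{D(w)}\,dw . \tag{9}
$$

The function $D$ is continuous, and $D\le C(1+r^2)$. It is positive because the bracket in $g_r$ is continuous at $u=\pm\pi/2$, and its two values there add up to $2f(0)$. It follows that $U\to\infty$ as $r\to\infty$.

The potential $U$ has minima at $0$ and $r_s$. The two barriers are

$$U_+=U(r_u),\qquad U_-=U(r_u)-U(r_s).$$

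Finally, define

$$
\boxed{\,p_P=\frac1{G_P-\kappa},\qquad G_P=\sup_{r>0}\frac{\int_0^rG_q(w)\,w\,D(w)^{-1}dw}{\int_0^rw\,D(w)^{-1}dw}\,} \tag{10}
$$

**Theorem 3.** *Let $\varsigma>0$ and let $p$ satisfy (8). Consider adapted solutions with $r(0)=\beta$ fixed and with surfaces bounded uniformly in $\varepsilon$. All limits below are in probability.*

*(a) If $\beta<r_u$, the first time $t_\uparrow$ at which $r=V$ satisfies $\varepsilon\log t_\uparrow\to U_+$. If $\beta>r_u$, the first time $t_\downarrow$ at which $r=r_u/2$ satisfies $\varepsilon\log t_\downarrow\to U_-$.*

*(b) One has $p_G(q)<p_P<p_L(q)$. For any $E>\max(U_+,U_-)$ and any $\beta$, the time-averaged distribution of $r$ over $[0,e^{E/\varepsilon}]$ converges to the point mass at $0$ if $p<p_P$. It converges to the point mass at $r_s$ if $p>p_P$.*

Part (b) is the passage of the probability mass from the central peak to the surrounding ring, the transition observed numerically in [1]. Formula (10) does not contain $\varsigma$. For $p_P<p<p_L(q)$, a linearly stable cut therefore spends almost all of a sufficiently long run in chatter, however weak the fluctuations are. Their strength determines only the waiting time, through $U_+\propto\varsigma^{-2}$.

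## 5 Basin Stability Analysis

Let $p_G<p<p_L$ and take $r_u$ with $q=1$. Put

$$
Q_2(r)=\langle f(r\cos u)^2\cos^2u\rangle^{1/2},\qquad A_*=\frac{r_u\,Q(r_u)}{Q_2(r_u)} . \tag{11}
$$

**Theorem 4.** *Fix $\beta<r_u$, $A<A_*$ and $M,\rho>0$. Suppose that $r(0)\le\beta$. Suppose also that the surface is deterministic, is bounded by $M$, and has root mean square (RMS) at most $A$ on every subinterval of length $2\pi$. Then, for small $\varepsilon$ and any $\tau>0$, with probability at least $1-e^{-c/\varepsilon}$ every solution satisfies*

$$
r(t)<r_u\quad(0\le t\le e^{c/\varepsilon}),\qquad r(t)\le\rho\quad\big(C(\tau+\varepsilon^{-1})\le t\le e^{c/\varepsilon}\big).
$$

*If $\varsigma=0$, then $r<r_u$ for all time and $r\to0$.*

This gives explicit conditions for the control strategy proposed in [1], valid for surfaces of any shape. By Theorem 3(a) with $q=1$, the bound $r_u$ cannot be enlarged. The bound $A_*$ is only claimed to be sufficient. Note that $r_u<V$, and that the value $V\approx3.88$ is close to the Monte Carlo threshold $\beta\approx4$ of [1].

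## 6 Conclusion

For lightly damped turning with friction, delay and noise, Eq. (7) is the exact speed-independent limit for chatter-free cutting from arbitrary initial states. At short delay, Eq. (9) gives the exponential order of the switching times and Eq. (10) gives the P-bifurcation point. Theorem 4 replaces sampling of initial states by a guarantee over a whole class of them.

The results have four limitations.

- They are asymptotic in $\xi$. No explicit $\varepsilon_0$ is given, so the depths quoted for $\xi=0.076$ are leading-order values.
- Theorem 3 requires $\xi\tau\to0$. The scaling $\xi\tau\approx4.3$ simulated in [1] is covered by Theorems 1, 2 and 4 only.
- As in the equations of [1], the force law is not switched off at negative chip thickness.
- D-bifurcations are not treated.

## Appendix A. Proof of Lemma 1

Part 1 follows from $\langle e^{w\cos u}\cos u\rangle=I_1(w)$ and $\langle e^{w\cos u}\cos^2u\rangle=I_1'(w)$, whose power series have nonnegative coefficients.

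Let $f_o(v)=f(v)-f(-v)$ and $f_e(v)=f(v)+f(-v)$. Then

$$
\frac{P}{r}=\frac1{\pi r^2}\int_0^r\frac{vf_o\,dv}{\sqrt{r^2-v^2}},\quad
Q=\frac1{\pi r^2}\int_0^r\frac{v^2f_e\,dv}{\sqrt{r^2-v^2}},\quad
Q_\perp=\frac1{\pi r^2}\int_0^rf_e\sqrt{r^2-v^2}\,dv,
$$

where

$$
\begin{aligned}
0<v<V:&\quad f_o=2\Delta e^{-z}\sinh\nu v, && f_e=2\mu_d+2\Delta e^{-z}\cosh\nu v,\\
v>V:&\quad f_o=-2\mu_d-2\Delta e^{-\nu v}\cosh z, && f_e=-2\Delta e^{-\nu v}\sinh z .
\end{aligned}
$$

**Part 2.** Both $f_o$ and $f_e$ are positive below $V$ and negative above it. For $r>V$, discarding the negative part gives $P(r)/r<P(V)/V$ and $Q(r)<Q(V)$. Since $|f_e|\le\Delta$ above $V$, also $-Q(r)\le\Delta/4\le\mu_d/2<Q(V)$. The limit $G_q\to0$ follows from dominated convergence.

**Part 3.** Part 1 gives a unique zero $r_u$ in $(0,V]$. Put $K(v)=vf_o+qv^2f_e-2\Gamma v^2$. For $r>V$,

$$
\frac{\pi r^2}2(G_q-\Gamma)=J_1-J_2,\qquad J_1=\int_0^V\frac{K\,dv}{\sqrt{r^2-v^2}},\qquad J_2=-\int_V^r\frac{K\,dv}{\sqrt{r^2-v^2}}>0 .
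$$

On $(0,V)$, the ratio $K/v^2$ increases from $2(G_q(0)-\Gamma)<0$. It changes sign at some $v_0$, because $G_q(V)>\Gamma$. The $r$-derivative of $\sqrt{(r^2-v_0^2)/(r^2-v^2)}$ has the sign of $v_0-v$. Hence $\sqrt{r^2-v_0^2}\,J_1$ has negative derivative.

Above $V$, $-K=2vH$, where

$$H=\mu_d+\Gamma v+H_0,\qquad H_0=\Delta e^{-\nu v}(\cosh z+qv\sinh z).$$

Substitute $X=r^2-V^2$ and $v^2=V^2+Xu$. This gives

$$
J_2=\sqrt X\int_0^1\frac{H\,du}{\sqrt{1-u}},\qquad
\frac{dJ_2}{dX}=\frac1{2\sqrt X}\int_0^1\Big(H+\frac{v^2-V^2}{v}H'\Big)\frac{du}{\sqrt{1-u}} .
$$

The same substitution shows that $P$, $Q$ and $Q_\perp$ are smooth for $r>V$.

Put $w=\nu(v-V)$. Then $H'\ge-\nu H_0$, $(v^2-V^2)/v\le2(v-V)$ and $H_0\le\Delta e^{-w}(1+qv/2)$. Since $(2w-1)e^{-w}\le2e^{-3/2}<1/2$, the bracket in $dJ_2/dX$ is at least

$$
\mu_d-\Delta/2+v(\Gamma-q\Delta/4)>0 .
$$

The last inequality uses $\Delta\le2\mu_d$ and $\Gamma>q\mu_d$. Thus $\sqrt{r^2-v_0^2}\,(J_1-J_2)$ has negative derivative on $r>V$. It is positive near $V$ and negative for large $r$, so it has exactly one zero, which is simple.

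**Part 4.** Positivity of $Q_\perp$ is clear for $r\le V$. For $r>V$, the sign pattern of $f_e$ gives

$$\pi r^2Q_\perp\ge\sqrt{r^2-V^2}\int_0^\infty f_e\,dv=2\mu_dV\sqrt{r^2-V^2}>0 .$$

Comparison of power series gives $I_1(z)\le\frac12\sinh z$. Hence $2P(r_s)/r_s<2P(V)/V<\Delta/(2V)\le\mu_d<\Gamma$, which forces $Q(r_s)>0$. ∎

## Appendix B. Averaging over One Window

Divide time into windows $[t_j,t_{j+1}]$, where $t_j=2\pi Nj$ and $N$ is a positive integer. Their slow length is $\delta=2\pi N\varepsilon$. Let $\|\cdot\|_j$ be the RMS over window $j$, and write

$$\Lambda_j=1+\|\lambda\|_j,\qquad a_j=a(t_j)=r_je^{i\varphi_j},\qquad v_j+ix_j=a_je^{it},\qquad Y(t)=x(t-\tau).$$

**Lemma 2.** *Fix $R_0,C_0>0$. Let $R\ge R_0$ and $\delta\Lambda_j\le1$, and suppose that $r\le R$ and $|Y|\le R$ on window $j$. Then on that window*

$$|a-a_j|\le C\delta\Lambda_jR. \tag{B1}$$

*If also $R\le C_0(1+r_j)$, then*

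$$
a_{j+1}-a_j=\varepsilon\int_{t_j}^{t_{j+1}}\!\Big\{-v_j+p(1+\lambda)\big[f(v_j)(1-x_j+Y)-\kappa v_j\big]\Big\}e^{-it}dt+O\big((\delta\Lambda_j)^{5/4}R\big). \tag{B2}
$$

*If $\lambda\equiv0$, these estimates hold uniformly for all $R>0$.*

*Proof.* The bound $|F|\le C(1+|\lambda|)R$ gives (B1). It also gives (B1) on any initial part of the window on which the hypotheses hold.

Put $e=\sup|a-a_j|+\varepsilon\le C\delta\Lambda_jR$. The jump of $f$ has size $2\mu_s$. Therefore $|\mu-f(v_j)|$ is at most the variation of $f$ on $[v_j-e,v_j+e]$, for every admissible $\mu$.

A sinusoid of amplitude $r_j$ spends a fraction at most $C\sqrt{e/r_j}$ of its period within distance $e$ of any given level. Integrating over levels against the finite measure $|df|$ gives

$$\|\mu-f(v_j)\|_j^2\le C\sqrt{e/(1+r_j)}\le C\sqrt{\delta\Lambda_j}$$

when $r_j\ge V/2$. When $r_j<V/2$, the same bound follows because $f$ is bounded and is Lipschitz below $V$.

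The term $pf(0)e^{-it}$ integrates to zero. The remaining error in the integrand is at most $C(1+|\lambda|)(e+R|\mu-f(v_j)|)$, and Cauchy–Schwarz gives (B2).

If $\lambda\equiv0$ and $R\le V/2$, only the Lipschitz part of $f$ is involved. Then $|F|\le CR$, and the error in the integrand is $O(\delta R)$. ∎

In the rest of this appendix and in Appendix C, $\delta$ stays within a factor of two of a small fixed number.

Let $\lambda^\sharp$ be the $2\pi$-periodic function obtained by averaging $\lambda$ over the $N$ periods of a window. Call the window **good** if

$$\|\lambda\|_j\le1+\varsigma/\sqrt{2\theta}\qquad\text{and}\qquad\|\lambda^\sharp\|_j\le\delta .$$

The Gaussian concentration inequality [17] states the following. If every linear functional of norm one of a centred Gaussian vector has variance at most $s_0^2$, then the norm of the vector exceeds its mean by $u$ with probability at most $e^{-u^2/2s_0^2}$.

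The covariance of $\lambda$ is positive and has integral $\varsigma^2/\theta^2$. Hence $s_0^2\le\varsigma^2\varepsilon/(\theta^2\delta)$ for both $\lambda$ and $\lambda^\sharp$. Also $\mathbb E\|\lambda\|_j^2=\varsigma^2/2\theta$ and $\mathbb E\|\lambda^\sharp\|_j^2\le C/N$. For small $\varepsilon$ it follows that

$$\mathbb P(\text{window }j\text{ is not good})\le e^{-c_1/\varepsilon}. \tag{B3}$$

The same bound holds for the event $\|(\lambda Y)^\sharp\|_j>\delta$ when $Y$ is deterministic and bounded.

Suppose now that the hypotheses of Lemma 2 hold on a good window $j$, with $t_j\ge\tau$. Suppose that the bounds $r,|Y|\le R$ also hold on its translate by $-\tau$, and that the windows meeting this translate are good. Then $a^\tau$ varies by $O(\delta R)$ over window $j$. Integrals against periodic functions depend on $\lambda$ only through $\lambda^\sharp$. Hence

$$a_{j+1}-a_j=\delta\mathcal F(a_j,a^\tau(t_j))+O(\delta^{5/4}R). \tag{B4}$$

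If moreover $r_j\ge R/C_0$, taking moduli gives

$$r_{j+1}\le r_j+\delta\big[-m(r_j)r_j+p|Q(r_j)|\,r(t_j-\tau)+C\delta^{1/4}R\big]. \tag{B5}$$

## Appendix C. Proofs of Theorems 1, 2 and 4

**Lemma 3.** *Fix $R_0>0$, and suppose that $m-p|Q|\ge d>0$ on $[0,R_1]$, where $R_1=\infty$ is allowed. There are $\vartheta<1$, $\delta$ and $L$, independent of $\varepsilon$ and $\tau$, with the following property. Let $R_0\le R\le R_1$ and $t\ge\ell\ge2\tau+L/\varepsilon$. If $r\le R$ on $[t-\ell,t]$ and all windows meeting this interval are good, then $r(t)\le\vartheta R$. If $\lambda\equiv0$, this holds for all $0<R\le R_1$.*

*Proof.* Choose $\vartheta_0\in(1/2,1)$ with $d\vartheta_0-p\mu_s(1-\vartheta_0)/2\ge d/2$. Consider the windows in $[t-\ell+2\tau,t]$.

If $r_j\ge\vartheta_0R$, then $|Q|\le\mu_s/2$ gives

$$-mr_j+p|Q|R\le-dr_j+p|Q|(R-r_j)\le-dR/2 .$$

For small $\delta$, (B5) then gives $r_{j+1}\le r_j-\delta dR/4$. So some $r_j$ falls below $\vartheta_0R$ within slow time $4/d$.

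From then on, (B1) and the decrease just shown keep $r\le(\vartheta_0+2C\delta)R$. Take $L=4/d+3$ and $\vartheta=\vartheta_0+2C\delta<1$. ∎

Round $\ell=2\tau+L/\varepsilon$ up to a whole number of windows. Let $M_n$ be the maximum of $r$ on the block $[(n-1)\ell,n\ell]$. Suppose that $\max(M_n,R_0)\le R_1$ and that all windows meeting blocks $n$ and $n+1$ are good. By Lemma 3, $r$ cannot reach $\max(M_n,R_0)$ in block $n+1$. A second application of the lemma gives

$$M_{n+1}\le\vartheta\max(M_n,R_0). \tag{C1}$$

**Proof of Theorem 1(a).** By Lemma 1,

$$m-p|Q|=\frac p2\Big(\Gamma-\frac{2P}r-2|Q|\Big)\ge\frac p2\Big(\frac1p-\frac1{p_G}\Big)>0$$

for all $r$. Hence $M_{n+1}\le\vartheta M_n$. Since $|F|\le C(r+|Y|)$ when $\lambda\equiv0$, Gronwall's inequality bounds $M_1$ by $e^{C\varepsilon\ell}$ times the size of the initial data. ∎

**Proof of Theorem 2(a).** Take $R_0=\rho$ and put $X_n=\log(\max(M_n,\rho)/\rho)$. Call $n$ bad if a window meeting block $n$ or $n+1$ is not good.

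For good $n$, (C1) gives $X_{n+1}\le(X_n-|\log\vartheta|)_+$. For every $n$, Gronwall's inequality gives $X_{n+1}\le X_n+B_n$, where $B_n=C\varepsilon\int_{n\ell}^{(n+1)\ell}(1+|\lambda|)\,dt$. Summation yields

$$|\log\vartheta|\cdot\#\{n\le n_1\text{ good}:X_{n+1}>0\}\le X_1+\sum_{n\le n_1\text{ bad}}B_n .$$

The OU process is mixing, so Birkhoff's theorem applies. Almost surely, the upper density of blocks with $M_n>\rho$ is at most

$$\mathbb P(\text{bad})+\frac{\mathbb E[B_1;\text{bad}]}{|\log\vartheta|}\le C\ell^{3/2}e^{-c_1/2\varepsilon},$$

by (B3) and Cauchy–Schwarz. Taking $c=c_1/6$ completes the proof. ∎

**Proof of Theorems 1(b) and 2(b).** The limiting averaged equation is

$$a'(s)=\mathcal F\big(a(s),\,ie^{i\omega T}a(s-T)\big).$$

By (4), it has the periodic solution $r_se^{i\omega s}$, on which $\psi=\pi/2$. The right-hand side is smooth near this orbit.

Put $k=pQ(r_s)>0$. The linearization in amplitude and phase is

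$$
\hat r'=b'(r_s)\hat r+k\big(\hat r(s-T)-\hat r\big),\qquad
\hat\varphi'=pQ_\perp'(r_s)\hat r+\omega\big(\hat\varphi(s-T)-\hat\varphi\big).
$$

Its characteristic equation is

$$\big[w-b'(r_s)+k(1-e^{-wT})\big]\big[w+\omega(1-e^{-wT})\big]=0 .$$

For $\operatorname{Re}w\ge0$, the first factor has positive real part. Since $\omega>0$, the second vanishes only at $w=0$, and that zero is simple.

The Floquet multiplier 1 is therefore simple, and all other multipliers lie inside the unit circle. Such an orbit of a smooth retarded equation is orbitally exponentially stable [15, Ch. 10].

Assume without loss that $\rho<r_s-V$. There are $\rho_1>0$ and $L_0$ such that any history within $\rho_1$ of the orbit stays within $\rho/2$ of it, and lies within $\rho_1/2$ of it after slow time $L_0$.

On good windows, (B4) holds for the true solution. It holds during the first revolution too, because the initial envelope $r_se^{i\varepsilon\omega t}$ varies slowly. Thus $a_j$ follows the Euler scheme of the averaged equation with local error $O(\delta^{5/4})+o(1)\delta$.

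Compare it with the averaged solution that has the same history. The discrete Gronwall inequality bounds their difference by $C\delta^{1/4}+o(1)$ over slow time $L_0+1$. Choose $\delta$, and then $\varepsilon$, so that this is less than $\min(\rho,\rho_1)/2$.

The true solution then stays within $\rho$ of the orbit and returns to within $\rho_1$ of it. The argument repeats as long as the windows are good. Without noise they always are. With noise, (B3) and a union bound give the stated probability. ∎

**Proof of Theorem 4.** Since $m(r_u)=pQ(r_u)$ and $A<A_*$, one can choose $\beta<\rho_1<\rho_2<r_u$ with

$$pQ_2(\rho_1)A<m(\rho_1)\rho_1 .$$

For windows inside $[0,\tau]$, add the condition $\|(\lambda Y)^\sharp\|_j\le\delta$ to the definition of good. Apply (B2) with $R=\max(M,r_u)$, and use Cauchy–Schwarz on the term containing $Y$. For $r_j$ near $\rho_1$ and small $\delta$, this gives

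$$r_{j+1}\le r_j+\delta\big[-m(r_j)r_j+pQ_2(r_j)A+C\delta^{1/4}\big]<r_j .$$

Together with (B1), this keeps $r\le\rho_1+C\delta$ up to the first window endpoint after $\tau$.

By Lemma 1, $m-p|Q|\ge d>0$ on $[0,\rho_2]$. As in Lemma 3, (B5) shows that $r_j$ decreases whenever it lies in $[\vartheta_0\rho_2,\rho_2]$ and the delayed amplitude is at most $\rho_2$. Hence $r$ stays below $\rho_2$.

Now apply Lemma 3 repeatedly, with $R_1=\rho_2$ and $R_0=\min(\rho,\rho_2)$. This gives $r\le\rho$ after a bounded number of blocks, and $r\to0$ when $\varsigma=0$. The probability bound follows from (B3) and a union bound. ∎

## Appendix D. Proof of Theorem 3

Write $\tilde D=p^2\varsigma^2D$, so that $U'=-2b/\tilde D$. Fix $E>\max(U_+,U_-)$. In this appendix $N=\lfloor\varepsilon^{-3/4}\rfloor$, so $\delta\to0$.

**Step 1: localization.** Put $R'=\max(\beta,r_s)+1$. Choose $R>R'+1$ that bounds the surfaces and satisfies $U(R-1)-U(R')>E+1$. Let $t_*$ be the first time at which

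$$r\ge R,\qquad\text{or}\qquad|\lambda|\ge K\varepsilon^{-1/2},\qquad\text{or}\qquad\varepsilon\int_{(t-1/\varepsilon)_+}^t\lambda^2\,dt'\ge K .$$

On an interval of length $1/\varepsilon$, Gaussian concentration bounds the probability of the last two events by $e^{-cK/\varepsilon}$ when $K$ is large. Fix $K$ so that they occur before $e^{E/\varepsilon}$ with probability tending to zero.

Before $t_*$, one has $\delta\Lambda_j^2\le C$. The sum of $\delta\Lambda_j$ over $n$ consecutive windows is at most $C(1+n\delta)$. In particular, $a$ changes by $O(\sqrt\delta)$ in a window and by $O(\sqrt{\varepsilon\tau})$ in a revolution.

**Step 2: the amplitude recursion.** Define

$$Z_j=\varepsilon p\int_{t_j}^{t_{j+1}}\big(\lambda(t)-\lambda(t_j)e^{-\theta(t-t_j)}\big)\,g_{r_j}(t+\varphi_j)\,dt .$$

Given the past at $t_j$, this variable is centred Gaussian. The spectral density of $\lambda$ is $\varsigma^2/(\theta^2+k^2)$, so its conditional variance is

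$$\varepsilon\delta\tilde D(r_j)+O(\varepsilon^2)=\varepsilon\delta\big(\tilde D(r_j)+o(1)\big).$$

By Step 1, $Y=r_j\sin(t+\varphi_j-\tau)+o(1)$, except on the windows meeting $[0,\tau]$. Those windows contribute $o(1)$ in total. The term subtracted in $Z_j$ contributes $O(\sqrt\varepsilon)=o(\delta)$ per window. Projecting (B2) on $e^{i\varphi_j}$ therefore gives, before $t_*$,

$$r_{j+1}-r_j=\delta b(r_j)+Z_j+l_j+e_j .$$

The sum of $|e_j|$ over $n$ consecutive windows is $o(1)(1+n\delta)$. The term $l_j=r_{j+1}-\operatorname{Re}(e^{-i\varphi_j}a_{j+1})$ lies between $0$ and $C(\delta\Lambda_j)^2/r_j$.

Hence, for every $\Phi\in C^1[0,R]$,

$$
\Phi(r_n)-\Phi(r_i)=\sum_{j=i}^{n-1}\Phi'(r_j)\big(\delta b(r_j)+Z_j+l_j\big)+o(1)\big(1+(n-i)\delta\big). \tag{D1}
$$

The $o(1)$ has a deterministic uniform bound. The terms $l_j$ can be absorbed into it while $r_j$ is bounded away from zero.

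**Step 3: crossing against the drift.** Let $J\subset(0,R)$ be a compact interval on which $b\ne0$, and let $\Delta U$ be the oscillation of $U$ on $J$. A *crossing* is a run of successive $r_j\in J$ that goes against the drift from one end of $J$ to the other, up to one step.

Take $\Phi=(1-\zeta)U$ with $0<\zeta<1$. Let $\mathcal M_n$ be the mean-one exponential martingale of $\varepsilon^{-1}\sum_{j=i}^{n-1}\Phi'(r_j)Z_j$, stopped on leaving $J$ or at the first endpoint after $t_*$. By (D1), along a crossing completed before $t_*$,

$$
\varepsilon\log\mathcal M_n=\Phi(r_n)-\Phi(r_i)+\delta\sum_j2\zeta(1-\zeta)\frac{b(r_j)^2}{\tilde D(r_j)}-o(1)\big(1+(n-i)\delta\big).
$$

The positive sum absorbs the part of the error that grows with $n-i$. The right-hand side is therefore at least $(1-\zeta)\Delta U-o(1)$. Doob's maximal inequality gives, for every $\zeta>0$ and small $\varepsilon$,

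$$
\mathbb P(\text{a crossing starts at }t_i\text{ and ends before }t_*)\le e^{-(\Delta U-\zeta)/\varepsilon}. \tag{D2}
$$

With $J=[R',R-1]$, a union bound and Step 1 show that $\mathbb P(t_*\le e^{E/\varepsilon})\to0$. From now on all times are stopped at $t_*$.

**Step 4: upper bounds on passage times.** Put $b_\pm=\max(\pm b,0)$. Tilt the law by the Gaussian exponential martingale that gives $Z_j$ the conditional mean $\delta k(r_j)$, where $k=2b_-+\zeta$. Stop the tilt once $r_j\ge r_s$. The new drift is $b+k=|b|+\zeta$.

Take $\Phi(0)=0$ and $\Phi'=(4b_-+\zeta)/(2\tilde D)$. Then

$$\frac{k^2}{2\tilde D}\le\Phi'\,(|b|+\zeta),\qquad \Phi'\,(|b|+\zeta)\ge c\zeta^2 .$$

Over a bounded slow time, the centred sums in (D1) have variance $O(\varepsilon)$ under the tilted law. Also $\Phi'l_j\ge0$. So with tilted probability tending to one,

$$\delta\sum_j\Phi'(r_j)\big(|b(r_j)|+\zeta\big)\le\Phi(r_s)+o(1)=U_++O(\zeta)+o(1).$$

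This inequality forces $r_s$ or $t_*$ to be reached within a slow time that depends only on $\zeta$.

It also bounds the likelihood ratio. Indeed, $\varepsilon$ times the logarithm of the ratio of the original law to the tilted law is

$$-\delta\sum_j\frac{k(r_j)^2}{2\tilde D(r_j)}+o(1)$$

in tilted probability. The passage therefore has original probability at least $e^{-(U_++O(\zeta))/\varepsilon}$, uniformly in the past.

For passage down to a level $\rho>0$, use $k=-(2b_++\zeta)$ and $\Phi'=-(4b_++\zeta)/(2\tilde D)$. The $l_j$ are then negligible, and the cost is at most $\int_0^R2b_+/\tilde D+O(\zeta)=U_-+O(\zeta)$.

Repeating the trials shows that, from any window endpoint and for every $\zeta>0$, the conditional mean times satisfy

$$
\mathbb E(\text{time to }r\ge r_s)\le e^{(U_++\zeta)/\varepsilon},\qquad
\mathbb E(\text{time to }r\le\rho)\le e^{(U_-+\zeta)/\varepsilon}. \tag{D3}
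$$

Finally, apply (D1) with $\Phi(r)=r$ and no tilt. It shows that a compact interval on which $b\ne0$ is left in mean time $O(1/\varepsilon)$. From a fixed interior point, the exit is in the direction of the drift with probability tending to one.

**Step 5: part (a).** If $\beta<r_u$, then with probability tending to one the amplitude first falls to a small level $\rho$. Reaching $V$ then requires a crossing of $[\rho,r_u-\rho]$. By (D2) and a union bound, this does not occur before $e^{(U_+-\zeta)/\varepsilon}$ with probability tending to one, provided $\rho$ is small compared with $\zeta$. The matching upper bound follows from (D3) and Markov's inequality.

If $\beta>r_u$, the amplitude first approaches $r_s$. The same argument then applies to $[r_u+\rho,r_s-\rho]$.

**Step 6: part (b).** Suppose that $U_+>U_-$. Consider the excursions that start when $r_j$ exceeds $2\rho$ after a visit to $[0,\rho]$, and end at the next such visit.

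- Each excursion is preceded by a crossing of $[\rho,2\rho]$. By (D2), their expected number before $e^{E/\varepsilon}$ is at most $e^{(E-c)/\varepsilon}$. Each leaves $[\rho,r_u-\rho]$ in mean time $O(1/\varepsilon)$.
- For small $\rho$, the expected number that leave through the upper end is at most $e^{(E-U_++\zeta)/\varepsilon}$, again by (D2). By (D3), each of these ends in a further mean time at most $e^{(U_-+\zeta)/\varepsilon}$.
- The mean time before the first visit to $[0,\rho]$ is at most $e^{(U_-+\zeta)/\varepsilon}$.

For $2\zeta<U_+-U_-$, all three contributions are $o(e^{E/\varepsilon})$. The time-averaged distribution therefore concentrates at $0$.

If $U_->U_+$, consider instead excursions from $[r_s-\rho,r_s+\rho]$ that reach distance $2\rho$ from $r_s$. They are exponentially rare by (D2). Upward excursions return in mean time $O(1/\varepsilon)$, and downward ones leave $[r_u+\rho,r_s-\rho]$ in mean time $O(1/\varepsilon)$.

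The expected number that reach $r_u+\rho$ is at most $e^{(E-U_-+\zeta)/\varepsilon}$. Each of these returns in mean time at most $e^{(U_++\zeta)/\varepsilon}$, and the same bound covers the initial approach. The distribution therefore concentrates at $r_s$.

It remains to locate the transition. One has $U_+-U_-=U(r_s)$. By (9), $U$ takes a negative value exactly when $\Gamma<G_P$, and $U>0$ on $(0,\infty)$ when $\Gamma>G_P$. Thus $U(r_s)<0$ for $p>p_P$ and $U(r_s)>0$ for $p<p_P$.

The weighted mean in (10) tends to $G_q(0)$ as $r\to0$ and exceeds that value on $(0,V]$. It tends to $0$ as $r\to\infty$, because $G_q\to0$ and the total weight diverges. Its supremum is therefore attained, and $G_q(0)<G_P<G_q(V)$. This gives $p_G(q)<p_P<p_L(q)$. ∎
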